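\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}^1_+([0,1])}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem*{ques}{Question}
\newenvironment{demo}[1][Proof]{\noindent{\bf #1: }}{\hfill$\Box$\medskip}

\title{Conjugating elementary groups of interval diffeomorphisms\\ close to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract:}
{\it Bonatti and Farinelli proved that every elementary group $G\subset\Diff$ is \textbf{\emph{$C^1$-close to the identity}}: a single sequence of conjugacies brings all its elements to the identity in the $C^1$-topology. We give a short, self-contained proof. At a given point, a word in $N$ generators reduces to at most $2N-1$ powers, so derivatives grow subexponentially. The conjugacy is then the normalized primitive of $\max_g e^{-\eps|g|}Dg$.

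In an independent last section, we show that an arbitrary subgroup of $\Diff$ is $C^1$-close to the identity if and only if it has no hyperbolic fixed point. This answers a question of the same authors, suggested by Navas.}
\par}
\vskip 5mm

\section{Introduction}

\subsection{Groups $C^1$-close to the identity}

Which groups of diffeomorphisms of a segment occur inside the centralizer of a $C^1$-contraction of the half line? The papers \cite{Fa,BF} reduce this problem to the study of the following property.

\begin{defi}
A group $G\subset\Diff$ is \textbf{\emph{$C^1$-close to the identity}} if one can find $h_n\in\Diff$ such that $h_ngh_n^{-1}\to\id$ in the $C^1$-topology for all $g\in G$.
\end{defi}

A fixed point $x$ of $g$ is \textbf{\emph{hyperbolic}} if $Dg(x)\neq1$. The number $Dg(x)$ is unchanged by $C^1$-conjugacy. Hence a group $C^1$-close to the identity is \textbf{\emph{without hyperbolic fixed points}}, meaning that none of its elements has one.

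\subsection{Realisation of elementary groups}

The \textbf{\emph{support}} of an increasing diffeomorphism $f$ is the closure of the set of points that it moves. A \textbf{\emph{fundamental domain}} of $f$ is a segment $I$ with end points $x$ and $f(x)\neq x$. Its interior $\mathring I$ is disjoint from $f^k(\mathring I)$ for all $k\neq0$.

\begin{defi}[\cite{BF}]
Let $(f_i)_{i\geq1}$ be a finite or infinite sequence of $C^1$-diffeomorphisms of $\RR$, each of which moves exactly the points of one bounded open interval. Write $S_i$ for the support of $f_i$. The sequence is a \textbf{\emph{fundamental system}} if the $f_i$ have fundamental domains $I_i$ such that, for all $i\neq j$,
\begin{equation}\label{e.nested}
S_i\subset I_j,\qquad\mbox{or}\qquad S_j\subset I_i,\qquad\mbox{or}\qquad \mathring S_i\cap\mathring S_j=\emptyset. \tag{$*$}
\end{equation}
When all the $S_i$ lie in $[0,1]$, the subgroup of $\Diff$ generated by the $f_i$ is called an \textbf{\emph{elementary group}}.
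\end{defi}

Our purpose is to give a short proof of the main result of Bonatti and Farinelli \cite[Theorem 1.7]{BF}.

\begin{theo}\label{t.main}
Elementary groups are $C^1$-close to the identity.
\end{theo}

A member of a fundamental system is the identity on one side of each of its fixed points, so it has no hyperbolic fixed point. We only use this fact and \eqref{e.nested}. With a few more lines, we also recover the sharper form of the theorem given in \cite[Theorems 9.1 and 9.2]{BF}.

\begin{theo}\label{t.path}
Let $(f_i)_{i\geq1}$ be a finite or infinite sequence in $\Diff$. Assume that no $f_i$ has a hyperbolic fixed point, and that the supports $S_i$ and some fundamental domains $I_i$ satisfy \eqref{e.nested}. Then there is a $C^1$-continuous path $(h_t)_{t\geq1}$ in $\Diff$ such that:
\begin{itemize}
\item $h_tgh_t^{-1}\to\id$ in the $C^1$-topology as $t\to\infty$, for all $g$ in the group generated by the $f_i$;
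\item $h_t(x)=x$ and $Dh_t(x)=1$ at every common fixed point $x$ of the $f_i$.
\end{itemize}
\end{theo}

\subsection{Groups without hyperbolic fixed points}

Question 4 of \cite{BF}, suggested by Navas, asks whether the obstruction noted above is the only one.

\begin{ques}
Must a subgroup of $\Diff$ without hyperbolic fixed points be $C^1$-close to the identity, at least if it is countable or finitely presented?
\end{ques}

The answer was known to be positive for cyclic groups \cite{Fa} and for finitely generated nilpotent groups \cite{Na}. A variant of our construction settles the general case, which to our knowledge is new.

\begin{theo}\label{t.general}
A subgroup of $\Diff$, countable or not, is $C^1$-close to the identity if and only if it is without hyperbolic fixed points.
\end{theo}

The two extension results of \cite{BF} are consequences (Corollaries~\ref{c.union} and~\ref{c.extension}). Theorem~\ref{t.general} plays no role in the proofs of Theorems~\ref{t.main} and~\ref{t.path}. A related problem, on topological conjugacies and resilient orbits, is raised in \cite{Na} and recalled in \cite{KMST}; we do not treat it here.

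\subsection{The method and its sources}

The proof in \cite{BF}, the only earlier one we know of, adds the generators one at a time. At each step, it spreads an isotopy over successive fundamental domains by means of the parametrized perturbation results of \cite{Fa}. It then combines it with a second isotopy, which has to be both equicontinuous and robust. Here we treat finitely many generators at once, with an explicit formula and no perturbation. The whole proof of Theorem~\ref{t.main} is Section~\ref{s.main}, and it uses no outside result.

Several ingredients come from earlier work.
\begin{itemize}
\item Navas \cite{Na} builds conjugacies from approximate solutions of the cohomological equation, and joins them by convexity (see also \cite[Section 2]{BF}). For nilpotent groups, he controls derivatives by writing each element as a product of boundedly many powers of generators. Lemma~\ref{l.growth} is a pointwise analogue of this step.
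\item Weighting by $e^{-\eps|g|}$ is the usual way of producing almost invariant metrics; see \cite[Th\'eor\`eme A]{Na}, which follows an idea of Deroin, and \cite{HKR}. These papers sum over the group, which requires subexponential growth of the group. Elementary groups may contain $\ZZ\wr\ZZ$, so we take a supremum instead. This device goes back to the adapted norms of Rota and Strang \cite{RS}, and is close to the tempering of the derivative cocycle used by Hurder and Langevin \cite{HL}.
\item In Section~\ref{s.general}, Lemma~\ref{l.closing} is a uniform version of the argument, based on the Pliss lemma \cite{Pl}, by which \cite{HL} obtains hyperbolic fixed points from exponential growth of derivatives. The infimum over chains that follows it is modelled on the sub-actions of ergodic optimization.
\end{itemize}

\section{Elementary groups: proof of Theorem~\ref{t.main}}\label{s.main}

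For $g\in\Diff$, we put $\|g\|=\max|\log Dg|$. The chain rule gives $\|gg'\|\leq\|g\|+\|g'\|$ and $\|g^{-1}\|=\|g\|$, as well as
\begin{equation}\label{e.conj}
D(hgh^{-1})(h(x))=\frac{Dh(g(x))\,Dg(x)}{Dh(x)}.
\end{equation}
All our maps fix $0$, so $g_n\to\id$ in the $C^1$-topology exactly when $\|g_n\|\to0$.

\subsection{Growth of the derivatives}

\begin{lemm}\label{l.one}
Let $f\in\Diff$ have no hyperbolic fixed point. For every $\eps>0$, there is $C$ such that $\|f^k\|\leq\eps|k|+C$ for all $k\in\ZZ$.
\end{lemm}

\begin{demo}
The compact set $K=\{|\log Df|\geq\eps\}$ contains no fixed point, so $|f(x)-x|\geq\eta$ on $K$ for some $\eta>0$. An orbit of $f$ is a monotone sequence in $[0,1]$, hence visits $K$ at most $1/\eta$ times. By the chain rule, $\|f^{-k}\|=\|f^k\|\leq\eps k+\|f\|/\eta$ for $k\geq0$.
\end{demo}

In the next two lemmas, $f_1,\dots,f_N\in\Diff$ have no hyperbolic fixed point and satisfy \eqref{e.nested}. We denote by $\Gamma$ the group they generate, and by $|g|$ the word length of $g\in\Gamma$ in the letters $f_i^{\pm1}$.

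\begin{lemm}\label{l.growth}
For every $\eps>0$, there is $C$ such that $\|g\|\leq\eps|g|+C$ for all $g\in\Gamma$.
\end{lemm}

\begin{demo}
Number the generators so that $\diam S_1\leq\dots\leq\diam S_N$. Since $\diam I_i<\diam S_i$, the inclusion $S_j\subset I_i$ is impossible for $i<j$. So \eqref{e.nested} gives:
\begin{equation}\label{e.moved}
\mbox{if $i<j$, every point moved by both $f_i$ and $f_j$ lies in $\mathring I_j$.}
\end{equation}

Fix $g\in\Gamma$ and $x\in[0,1]$. Choose a shortest word having the same value and the same derivative as $g$ at $x$, and group its letters into powers:
$$f_{i_r}^{k_r}\cdots f_{i_1}^{k_1},\qquad k_m\neq0,\quad i_m\neq i_{m+1},\quad \sum_m|k_m|\leq|g|.$$
Put $x_0=x$ and $x_m=f_{i_m}^{k_m}(x_{m-1})$. Then $f_{i_m}$ moves both $x_{m-1}$ and $x_m$. Otherwise the $m$-th power would fix $x_{m-1}$ with derivative $1$, and we could erase it.

Suppose that $i_{m-1}<i_m>i_{m+1}$ for some $1<m<r$. By \eqref{e.moved}, both $x_{m-1}$ and $x_m=f_{i_m}^{k_m}(x_{m-1})$ lie in $\mathring I_{i_m}$, which is impossible for a fundamental domain. Thus the sequence $i_1,\dots,i_r$ keeps increasing once it has started to increase, and so $r\leq2N-1$. If $C_0$ is a constant given by Lemma~\ref{l.one} for all $N$ generators, we get
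$$|\log Dg(x)|\leq\sum_{m=1}^r\|f_{i_m}^{k_m}\|\leq\eps|g|+(2N-1)C_0.$$
\end{demo}

\subsection{Construction of the conjugacies}

\begin{lemm}\label{l.max}
For every $\eps>0$, there is $h\in\Diff$ such that $\|hf_ih^{-1}\|\leq\eps$ for $i=1,\dots,N$.
\end{lemm}

\begin{demo}
Define
$$\rho(x)=\sup_{g\in\Gamma}\ e^{-\eps|g|}Dg(x).$$
The term $g=\id$ equals $1$. By Lemma~\ref{l.growth} applied with $\eps/2$, all but finitely many terms are smaller than $1$ on the whole of $[0,1]$. So $\rho$ is the maximum of finitely many positive continuous functions, hence is positive and continuous. For each $i$,
$$\rho(f_i(x))\,Df_i(x)=\sup_{g\in\Gamma}\ e^{-\eps|g|}D(gf_i)(x)=\sup_{g\in\Gamma}\ e^{-\eps|gf_i^{-1}|}Dg(x).$$
As $|gf_i^{-1}|$ and $|g|$ differ by at most $1$, this yields
\begin{equation}\label{e.almost}
e^{-\eps}\rho\ \leq\ (\rho\circ f_i)\,Df_i\ \leq\ e^{\eps}\rho\qquad(i=1,\dots,N).
\end{equation}
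By \eqref{e.conj}, the diffeomorphism $h(x)=\int_0^x\rho\,\big/\int_0^1\rho$ is as required.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{t.main}]
For each $N$, Lemma~\ref{l.max} provides $h_N$ such that $\|h_Nf_ih_N^{-1}\|\leq1/N$ for all the generators with $i\leq N$. An element $g$ of the group is a word of some length $\ell$ in finitely many generators. Therefore $\|h_Ngh_N^{-1}\|\leq\ell/N$ for all large $N$.
\end{demo}

\section{Paths and supports: proof of Theorem~\ref{t.path}}

Both refinements come from the fact that the positive continuous solutions $\rho$ of \eqref{e.almost} form a convex set.

\begin{lemm}\label{l.support}
In Lemma~\ref{l.max}, one can require that $h(x)=x$ and $Dh(x)=1$ on the set $F$ of common fixed points of $f_1,\dots,f_N$.
\end{lemm}

\begin{demo}
Along with $\rho$, consider $\rho^-(x)=\inf_{g\in\Gamma}e^{\eps|g|}Dg(x)$. For the same reasons as before, it is a minimum of finitely many terms and it satisfies \eqref{e.almost}. Moreover $0<\rho^-\leq1\leq\rho$.

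On $F$, every $g\in\Gamma$ has derivative $1$, so $g=\id$ is the only term realizing either extremum. Hence $\rho=\rho^-=1$ on an open neighbourhood $U$ of $F$ in $[0,1]$. By compactness, only finitely many components $J$ of $[0,1]\setminus F$ are not contained in $U$. On each of them, let $\tilde\rho$ be a convex combination of $\rho$ and $\rho^-$, with constant coefficients, whose mean value on $J$ is $1$. Elsewhere, put $\tilde\rho=\rho=1$.

The function $\tilde\rho$ is positive and continuous. It satisfies \eqref{e.almost} because each $J$ is $\Gamma$-invariant. Then $h(x)=\int_0^x\tilde\rho$ has all the required properties.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{t.path}]
Let $h_N$ be given by Lemma~\ref{l.support} for the generators with $i\leq N$ and for $\eps=1/N$. Set
$$h_{N+s}=(1-s)h_N+s\,h_{N+1},\qquad 0\leq s\leq1.$$
This is a $C^1$-continuous path in $\Diff$ satisfying the second item. Both $Dh_N$ and $Dh_{N+1}$ solve \eqref{e.almost} for $i\leq N$ and $\eps=1/N$, hence so does $Dh_{N+s}$. Thus $\|h_tf_ih_t^{-1}\|\leq1/N$ whenever $i\leq N\leq t$, and the first item follows.
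\end{demo}

\begin{rema}
In \cite[Theorem 9.1]{BF}, the $f_i$ are compactly supported diffeomorphisms of $\RR$, and the union of their supports may be unbounded. In that case, choose increasing segments $L_N\supset S_1\cup\dots\cup S_N$. Apply Lemma~\ref{l.support} on $L_N$ with $\eps_N=1/(N+N\diam L_{N+1})$, extend $h_N$ by the identity, and interpolate as above. For $i\leq N\leq t\leq N+1$, the map $h_tf_ih_t^{-1}$ is supported in $L_{N+1}$ and the logarithm of its derivative is bounded by $\eps_N$ in absolute value. So it tends to the identity uniformly on $\RR$, together with its derivative.
\end{rema}

\section{Groups without hyperbolic fixed points}\label{s.general}

We now turn to Theorem~\ref{t.general}. Only the sufficiency of the condition remains to be proved, so let $G\subset\Diff$ be a group without hyperbolic fixed points. A closing argument will replace Lemma~\ref{l.growth}. Since $G$ may be uncountable, we also replace the functions $\log Dg$ by Lipschitz upper bounds.

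\subsection{A lower bound along chains}

Fix an integer $n\geq1$, and put $\delta=1/n^2$ and $A_n=\{g\in G:\|g\|\leq n\}$. For $g\in A_n$, define
$$w_g(x)=\max_{y\in[0,1]}\big(\log Dg(y)-n|x-y|\big).$$
This function is $n$-Lipschitz, it satisfies $w_g\geq\log Dg\geq-n$, and
\begin{equation}\label{e.w}
\log Dg(y)\leq w_g(x)+\tfrac1n\qquad\mbox{whenever }|x-y|\leq\delta.
\end{equation}
The maximum is attained within distance $2\|g\|/n$ of $x$. By uniform continuity of $\log Dg$, the error $e_n(g)=\max(w_g-\log Dg)$ therefore tends to $0$ as $n\to\infty$, for each fixed $g\in G$.

A \textbf{\emph{chain}} starting at $x_0\in[0,1]$ is a sequence $g_1,\dots,g_k\in A_n$, where $k\geq0$. We associate to it the points $x_i=g_i(x_{i-1})$ and the sums
$$\sigma_0=0,\qquad\sigma_i=\sigma_{i-1}+w_{g_i}(x_{i-1})+\tfrac1n.$$

\begin{lemm}\label{l.closing}
Every chain satisfies $\sigma_k\geq-M$, where $M=2n^2(n+1)$.
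\end{lemm}

\begin{demo}
Assume that $\sigma_k<-M$. For $j=0,\dots,2n^2$, let $t_j$ be the last index $i$ such that $\sigma_i\geq-j(n+1)$. Then $t_j<k$. As the sums drop by at most $n$ at each step,
$$-j(n+1)\leq\sigma_{t_j}<-j(n+1)+n.$$
It follows that $\sigma_{t_{j+1}}<\sigma_{t_j}-1$ and $t_j<t_{j+1}$. Two of the $2n^2+1$ points $x_{t_j}$ lie within $\delta/2$ of each other. This gives indices $p<q$ such that
$$|x_p-x_q|\leq\delta/2,\qquad\sigma_q<\sigma_p-1,\qquad\sigma_i\leq\sigma_p\ \mbox{ for all }i\geq p.$$

Let $B=[x_p-\delta,x_p+\delta]\cap[0,1]$. We check by induction on $i=p,\dots,q$ that
$$D(g_i\cdots g_{p+1})\leq e^{\sigma_i-\sigma_p}\quad\mbox{on }B.$$
For $i=p$ the composition is the identity. If the bound holds for $i$, this derivative is at most $1$, so the image of $B$ stays within $\delta$ of $x_i$. On that image, \eqref{e.w} gives $\log Dg_{i+1}\leq\sigma_{i+1}-\sigma_i$, whence the bound for $i+1$.

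In particular, $g=g_q\cdots g_{p+1}\in G$ satisfies $Dg<1/2$ on $B$. It sends $B$ within $\delta/2$ of $x_q$, hence into $B$. So $g$ has a fixed point in $B$, and this point is hyperbolic, a contradiction.
\end{demo}

\subsection{Proof of Theorem~\ref{t.general}}

\begin{demo}
With $n$ still fixed, let
$$u(x)=\inf\Big\{\sigma_k+\frac kn\ :\ \mbox{chains $g_1,\dots,g_k$ starting at $x$}\Big\}.$$
The empty chain and Lemma~\ref{l.closing} show that $-M\leq u\leq0$, and that chains with $k>nM$ can be left out of the infimum. For fixed $g_1,\dots,g_k$, the sum $\sigma_k$ is a $kne^{nk}$-Lipschitz function of the starting point. So $u$ is an infimum of uniformly Lipschitz functions, and is continuous.

Let $g\in A_n$. Putting $g$ in front of a chain starting at $g(x)$ produces a chain starting at $x$. Therefore
$$u(x)\leq w_g(x)+\tfrac2n+u(g(x)).$$
Define $h_n(x)=\int_0^xe^u\big/\int_0^1e^u$. By \eqref{e.conj},
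$$\log D(h_ngh_n^{-1})(h_n(x))=u(g(x))-u(x)+\log Dg(x)\geq-\tfrac2n-e_n(g).$$
The same inequality for $g^{-1}\in A_n$ provides the upper bound, so that
$$\|h_ngh_n^{-1}\|\leq\tfrac2n+\max\{e_n(g),e_n(g^{-1})\}.$$
Each $g\in G$ belongs to $A_n$ for all large $n$, and the right-hand side tends to $0$ as $n\to\infty$.
\end{demo}

\subsection{Unions and extensions}

The absence of hyperbolic fixed points is checked one element at a time. This gives the following statement, which \cite{BF} proves for countable groups and leaves open in general.

\begin{coro}\label{c.union}
An increasing union of groups $C^1$-close to the identity is $C^1$-close to the identity.
\end{coro}

Finally we recover the extension theorem \cite[Theorem 1.6]{BF}, from which that paper derives a free group $C^1$-close to the identity. The assumption on $f$, made in \cite[Theorem 8.1]{BF}, is clearly necessary.

\begin{coro}\label{c.extension}
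Let $f\in\Diff$ have no hyperbolic fixed point, and let $H\subset\Diff$ be a group $C^1$-close to the identity, supported in a fundamental domain $I$ of $f$. Then $\langle f,H\rangle$ is $C^1$-close to the identity.
\end{coro}

\begin{demo}
By Theorem~\ref{t.general}, it suffices to rule out hyperbolic fixed points. Suppose that some product of powers of $f$ and elements of $H$ has a hyperbolic fixed point $x$, and take such a product with as few factors as possible. There are at least two factors. A cyclic permutation of the factors is a conjugacy, so by minimality they alternate cyclically between powers of $f$ and elements of $H$.

Follow $x$ through the successive factors. Each factor moves the point to which it is applied, since otherwise it has derivative $1$ there and can be erased. So some $f^k$ with $k\neq0$ sends a point moved by an element of $H$ to another such point. Both points lie in $\mathring I$, a contradiction.
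\end{demo}

\begin{thebibliography}{KMST}

\bibitem[BF]{BF} C. Bonatti and \'E. Farinelli, \emph{Centralizers of $C^1$-contractions of the half line}, Groups Geom. Dyn. 9 (2015), 831--889. Statement numbers refer to arXiv:1312.7418.

\bibitem[Fa]{Fa} \'E. Farinelli, \emph{Conjugacy classes of diffeomorphisms of the interval in $C^1$-regularity}, Fund. Math. 237 (2017), 201--248.

\bibitem[HKR]{HKR} S. Hurtado, A. Kocsard and F. Rodr\'iguez Hertz, \emph{The Burnside problem for $\mathrm{Diff}_{\mathrm{Vol}}(\mathbb S^2)$}, arXiv:1607.04603.

\bibitem[HL]{HL} S. Hurder and R. Langevin, \emph{Dynamics and the Godbillon--Vey class of $C^1$ foliations}, arXiv:1403.0494.

\bibitem[KMST]{KMST} S.-h. Kim, N. Matte Bon, M. de la Salle and M. Triestino, \emph{Subexponential growth and $C^1$ actions on one-manifolds}, arXiv:2410.02614.

\bibitem[Na]{Na} A. Navas, \emph{Sur les rapprochements par conjugaison en dimension 1 et classe $C^1$}, Compos. Math. 150 (2014), 1183--1195; arXiv:1208.4815.

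\bibitem[Pl]{Pl} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972), 268--282.

\bibitem[RS]{RS} G.-C. Rota and G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960), 379--381.

\end{thebibliography}

\end{document}
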